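# Singular sets under integral curvature bounds: a short proof by flat blow-up limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof that the singular set of a noncollapsed limit with an integral lower Ricci bound and an $L^q$ curvature bound has codimension at least $2q$, including the Minkowski version. For $q>1$ we show directly that blow-up limits with vanishing curvature energy are finite quotients of $\mathbb R^n$. One covering argument then gives both dimension bounds. The proof uses no $L^{2q}$ Hessian estimate, no slicing, no Chern–Gauss–Bonnet formula and no quantitative stratification.

## 1. Introduction

Fix $n$, exponents $p>n/2$ and $1\le q\le n/2$, and constants $v,\lambda,\Lambda>0$. We consider complete connected Riemannian $n$-manifolds satisfying

$$\int_M|\mathrm{Ric}_-|^p\le\lambda,\qquad \operatorname{vol}B(x,r)\ge vr^n\quad(x\in M,\ r\le1),\tag{1}$$

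$$\int_M|\mathrm{Rm}|^q\le\Lambda.\tag{2}$$

The singular set $S(X)$ of a pointed Gromov–Hausdorff limit $X$ consists of the points at which no tangent cone is $\mathbb R^n$.

**Theorem 1** (Qian [Q, Theorem 1.1]). *Let $X$ be a pointed Gromov–Hausdorff limit of manifolds satisfying (1) and (2). Then $\dim_{\mathcal H}S(X)\le n-2q$. If the manifolds also satisfy $\int|\mathrm{Ric}|^p\le\lambda$, then every bounded subset of $S(X)$ has upper Minkowski dimension at most $n-2q$.*

### Previous proofs

Under a pointwise lower Ricci bound, the Hausdorff estimate is due to Cheeger [Ch], building on Cheeger–Colding–Tian [CCT]. The method for Minkowski estimates is due to Cheeger–Naber [CN1]. Qian's proof, the only one I know of Theorem 1, adapts these works. Beyond basic Cheeger–Colding theory, it needs:

1. Cheeger's $L^{2q}$ Hessian estimate, with a separate argument for $q\le3/2$;
2. a slicing lemma, and estimates for the volumes and second fundamental forms of level sets;
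3. the Chern–Gauss–Bonnet formula on those level sets, with even and odd dimensions treated separately;
4. quantitative stratification, extended to integral Ricci bounds.

Chen–Donaldson [CD] gave a different approach to the underlying curvature concentration results. It assumes a two-sided pointwise Ricci bound, and they note that passing to a lower bound raises significant new problems.

### What is new

The proof below uses none of the four ingredients. It quotes only the standard Ricci curvature facts in Section 2, which also underlie [Q]. None of these facts involves $\mathrm{Rm}$.

Write $M_{x,r}=(M,r^{-2}g,x)$ and define the scale-invariant energy

$$E(x,r)=r^{2q-n}\int_M e^{-d(x,\cdot)/r}\,|\mathrm{Rm}|^q.$$

A *blow-up sequence* is a sequence $(M_i)_{x_i,r_i}$ with $M_i$ satisfying (1) and $r_i\to0$. Its limit is a *blow-up limit*. It is a *null limit* if also $E(x_i,r_i)\to0$. The main step is a direct proof of the following.

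**Theorem 2.** *If $q>1$, every null limit is isometric to $\mathbb R^n/\Gamma$ for a finite group $\Gamma\subset O(n)$, and its singular set has dimension at most $n-2q$.*

Section 3 shows that a null limit is flat wherever it is almost Euclidean. Section 4 deduces Theorem 2: a larger singular set could be followed to arbitrarily small scales inside one smooth manifold. Section 5 deduces Theorem 1 by counting balls. The finer measure and rectifiability statements of [Ch, Q], which are not part of Theorem 1, are not treated.

**Sources of ideas.** Renormalizing a harmonic map from scale to scale comes from [CN2, CJN]; see also [CMT, II]. We prove the easy case that we need and add a John–Nirenberg type argument. The radial gauge is classical, and the averaged Poincaré lemma is as in [IL]. Following a singularity down the scales is in the spirit of [An, CD]. Passing from Hausdorff to Minkowski bounds by compactness resembles Furstenberg's use of microsets. For $q=n/2$ and a pointwise lower Ricci bound, Cheeger identified tangent cones as flat quotients [Ch, Theorem 10.2].

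## 2. Background

All manifolds satisfy (1), which is preserved when the metric is scaled up. In a blow-up sequence we use the rescaled metrics, so $\int|\mathrm{Ric}_-|^p\to0$. Constants may depend on $n,p,q,v,\lambda,\Lambda$. Let $\omega_n$ be the volume of the Euclidean unit ball, and put

$$V(x,r)=\frac{\operatorname{vol}B(x,r)}{\omega_nr^n}.$$

Facts (B1)–(B4) are Cheeger–Colding theory [CC1, CC2], as extended to (1) by Petersen–Wei [PW1, PW2] and Tian–Zhang [TZ, §2]. See also [C, CMT].

**(B1) Volume.** For $r<R$,

$$V(x,R)^{1/2p}\le V(x,r)^{1/2p}+C\Big(R^{2p-n}\int_M|\mathrm{Ric}_-|^p\Big)^{1/2p}.$$

The class (1) is precompact. Along a convergent sequence, the volume measures converge to $\mathcal H^n$ and volumes of balls converge. In a limit space the density $\Theta(y)=\lim_{r\to0}V(y,r)$ exists, and $S=\{\Theta<1\}$. In a blow-up limit, $V(y,\cdot)$ is nonincreasing with values in $[v/\omega_n,1]$, and $V(y,\cdot)\equiv1$ only if the space is $\mathbb R^n$.

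By a diagonal argument, tangent cones and limits of blow-up limits are again blow-up limits, and volumes converge in these cases too.

**(B2) Strata.** In a limit space, the set $S^m$ of points at which no tangent cone splits off $\mathbb R^{m+1}$ satisfies $\dim_{\mathcal H}S^m\le m$. Also $\dim_{\mathcal H}S\le n-2$. We use this last fact only when $q=1$.

**(B3) Harmonic functions.** If $u$ is harmonic on $B(x,r)$ and $r\le1$, then $|\nabla u|(x)\le Cr^{-1}\sup|u|$. If a blow-up sequence converges to $\mathbb R^n$, there are harmonic maps $\beta_i:B(x_i,2)\to\mathbb R^n$ converging uniformly to the identity, with $\langle\nabla\beta_i^j,\nabla\beta_i^k\rangle\to\delta_{jk}$ in $L^1$.

**(B4) Segment inequality.** Let $\gamma_{yz}$ be the minimizing geodesic from $y$ to $z$, which is unique for almost every pair. Along a blow-up sequence, for continuous $f_i\ge0$,

$$\iint_{B(x_i,L)^2}\min\Big(1,\int_{\gamma_{yz}}f_i\Big)\,dy\,dz\le C_L\int_{B(x_i,2L)}f_i+o(1).$$

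This truncated form follows from the usual proof. Let $\mathcal A$ be the polar volume element at $y$, and let $\psi=(\Delta d_y-(n-1)/d_y)_+$. From $(t^{1-n}\mathcal A)'\le\psi\,t^{1-n}\mathcal A$ we get $\mathcal A(\ell)\le2^{n-1}\big(\mathcal A(t)+\int_0^\ell\psi\mathcal A\big)$ for $\ell/2\le t\le\ell$. Hence

$$\min\Big(1,\int_{\ell/2}^\ell f_i\Big)\mathcal A(\ell)\le2^{n-1}\int_0^\ell(f_i+\psi)\mathcal A.$$

Integrate, symmetrize in $y,z$, and use the bound $\int\psi^{2p}\le C\int|\mathrm{Ric}_-|^p\to0$ from [PW1].

**(B5) Anderson's gap theorem** ([An]; for integral bounds see [Pe] and [TZ, §2]). There is $\kappa_0>0$ such that $S=\{\Theta\le1-\kappa_0\}$ in every limit of manifolds satisfying (1) and $\int|\mathrm{Ric}|^p\le\lambda$. We use this only in the last line of the proof.

## 3. Almost Euclidean null limits are flat

The *distortion* of a map $b$ into $\mathbb R^n$ is $\sup\big||b(z)-b(z')|-d(z,z')\big|$. A *chart* on $B(y,r)$ is a harmonic map into $\mathbb R^n$ with distortion at most $\varepsilon r$. It is not assumed to be injective. Put $J_b=|\det db|$.

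To choose $\varepsilon$, let $h$ be a chart on the Euclidean unit ball with $h(0)=0$. Polarization gives $\langle h(z),h(z')\rangle=\langle z,z'\rangle+O(\varepsilon)$. Taking $z'=e_j/2$ shows that $h$ is within $O(\varepsilon)$ of an orthogonal map $Q$. Since $h$ is harmonic, $|Dh-Q|+|D^2h|\le C(n)\varepsilon$ on $B(0,3/4)$. We can therefore fix $\varepsilon,\theta\in(0,1/10)$ such that every such $h$ satisfies

$$|\det Dh|\ge\tfrac34\ \text{ on }B(0,\tfrac34),\qquad Dh(0)^{-1}h\ \text{ has distortion}\le\tfrac12\varepsilon\theta\ \text{ on }B(0,\theta).\tag{3}$$

By (B3), there is $K\ge1$ such that every chart on $B(y,r)$, $r\le1$, satisfies $|db|\le K$ on $B(y,r/2)$.

Call $B(y,r)$ *$\delta$-Euclidean* if $r\le\delta$ and $V(y,t)\ge1-\delta$ for all $t\le r/\delta$.

**Lemma 3.** *For every $\eta>0$ there is $\delta>0$ such that every chart $b$ on a $\delta$-Euclidean ball $B(y,r)$ has the following properties:*

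1. *$Tb$ is a chart on $B(y,\theta r)$ for some $T\in GL(n)$;*
2. *$J_b\ge1/2$ on $B(y,r/2)$ outside a set of volume at most $\eta r^n$.*

*Proof.* Take counterexamples $b_i$ with $\delta_i\to0$. Rescale to $r=1$ and normalize $b_i(y_i)=0$. By (B1) and (B3), along a subsequence the manifolds converge to $\mathbb R^n$, and $b_i\to h$ locally uniformly on the unit ball.

For smooth $\phi$, the chain rule and (B3) give

$$\Delta(\phi\circ\beta_i)-(\Delta\phi)\circ\beta_i\to0\quad\text{in }L^1_{\rm loc}.\tag{4}$$

If $\phi$ has compact support, then $\int h\,\Delta\phi=\lim\int b_i\,\Delta(\phi\circ\beta_i)=0$. So $h$ is harmonic, and hence is a chart. By (3), property 1 holds for large $i$ with $T=Dh(0)^{-1}$.

The maps $w_i=b_i-h\circ\beta_i$ tend to zero locally uniformly, and $\Delta w_i\to0$ in $L^1_{\rm loc}$ by (4). Integration by parts against a cutoff gives $dw_i\to0$ in $L^2_{\rm loc}$. Thus $J_{b_i}-|\det Dh|\circ\beta_i\to0$ in measure on $B(y_i,1/2)$. By (3), property 2 also holds for large $i$, a contradiction. ∎

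Let $D\subset\mathbb R^n$ be the open ball of radius $1/4$ about $0$.

**Lemma 4.** *For every $P\ge1$ there are $\delta,C>0$ with the following property. Suppose all balls $B(y,t)$ with $y\in B(x,r)$ and $t\le2r$ are $\delta$-Euclidean. Then in $M_{x,r}$ there are an open set $U$, with $B(x,\frac1{10})\subset U\subset B(x,\frac12)$, and a diffeomorphism $b:U\to D$ such that*

$$|db|\le K,\qquad \int_UJ_b^{-P}\le C.$$

*Proof.* Put $c=1/(2K^n)$. Choose $\tau<\min(c,1/10)$ with $(5\tau)^n\le c^P/2$, and use Lemma 3 with $\eta<v(\tau\theta/2)^n$. For small $\delta$, (B1) and (B3) give a harmonic map $b$ on $B(x,2)$ with $b(x)=0$ and distortion at most $\varepsilon$. Write $J=J_b$.

Let $y\in B(x,1)$. Then $b$ is a chart on $B(y,1)$, so $|db|(y)\le K$. Iterating Lemma 3 gives charts $T_kb$ on $B(y,\theta^k)$, with $T_0=I$. On $B(y,\theta^k/2)$, the function $|\det T_k|\,J$ is at most $K^n$, and it is at least $1/2$ outside a set of volume $\eta\theta^{kn}$. Given $t\le1/2$, choose $k$ with $\theta^{k+1}<2t\le\theta^k$. We obtain

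$$\operatorname{vol}\Big\{z\in B(y,t):J(z)<c\sup_{B(y,t)}J\Big\}<v(\tau t)^n.\tag{5}$$

*The Jacobian does not vanish.* The set in (5) is too small to contain $B(y,\tau t)$. Likewise, the case $k=0$ shows that $B(y,\tau/2)$ contains a point where $J\ge1/2\ge c$. By induction, $B(y,\tau^k/2)$ contains a point where $J\ge c^k$. In particular,

$$\rho_k(y):=d\big(y,\{J\ge c^k\}\big)\le\tau^k\qquad(k\ge1).$$

Since $J$ is locally Lipschitz and $\tau<c$, this forces $J(y)>0$.

The distortion bound now shows that $b^{-1}(D)\subset B(x,1/2)$ and that $b:b^{-1}(D)\to D$ is a proper local diffeomorphism, hence a covering. The component $U$ containing $x$ therefore maps diffeomorphically onto $D$, and it contains $B(x,1/10)$.

*Integrability.* Let $A_k=B(x,\frac12+2^{-k})\cap\{J<c^k\}$. For $y\in A_{k+1}$ and $\rho=\rho_k(y)>0$, we have $B(y,\rho)\subset A_k$. Applying (5) with $t=5\rho$ gives

$$\operatorname{vol}\big(A_{k+1}\cap B(y,5\rho)\big)\le v(5\tau\rho)^n\le\tfrac12c^P\operatorname{vol}B(y,\rho).$$

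By Vitali's covering lemma, $\operatorname{vol}A_{k+1}\le\frac12c^P\operatorname{vol}A_k$. Hence

$$\int_UJ^{-P}\le c^{-P}\operatorname{vol}U+\sum_{k\ge1}c^{-(k+1)P}\operatorname{vol}A_k\le C.\qquad∎$$

**Proposition 5.** *Let $q>1$. There is $\delta_0\in(0,1/2)$ such that, in a null limit, every point $x$ with $\Theta(x)>1-\delta_0$ has a neighborhood isometric to a Euclidean ball.*

*Proof.* Put $P=4q/(q-1)$ and $1/q_j=1/q+j/P$, so that $q_4=1$. Let $\delta_0<1/2$ be given by Lemma 4 for this $P$.

Let $x_i\to x$. By (B1), the hypothesis of Lemma 4 holds at $x_i$ for a fixed small $r$ and all large $i$. Rescale to $r=1$ and identify $U_i$ with $D$. We omit the index $i$ below.

Write $|\cdot|_0$ for Euclidean norms, and take $L^a$ norms with respect to Lebesgue measure $dz=J\,d\mathrm{vol}$. The singular values of $db$ lie in $[K^{1-n}J,K]$, so on $k$-forms

$$C^{-1}|\cdot|_g\le|\cdot|_0\le CJ^{-k}|\cdot|_g.$$

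Moreover $\|J^{-1}\|_P\le C$, and $|\mathrm{Rm}|_g\to0$ in $L^q$. By Hölder's inequality, the curvature 2-form $F$ satisfies $|F|_0\to0$ in $L^{q_2}$. Here $F$ is written in any $g$-orthonormal frame; its norm does not depend on the frame.

*An almost parallel coframe.* For $w\in D$, the homotopy operator of the Poincaré lemma on 2-forms is

$$(H_w\Phi)_z=\int_0^1t\,\Phi_{w+t(z-w)}(z-w,\cdot)\,dt.$$

For $a\ge1$ we have $\int_D\|H_w\Phi\|_a^a\,dw\le C\|\Phi\|_a^a$. To see this, apply Jensen's inequality, then integrate first in $z$ when $t\ge1/2$ and first in $w$ when $t<1/2$. So for each $\Phi$, some $w$ satisfies $\|H_w\Phi\|_a\le C\|\Phi\|_a$, and the choice need only depend on $|\Phi|_0$.

Choose such a $w$ for $F$. Let $\alpha=(\alpha^1,\dots,\alpha^n)$ be a $g$-orthonormal coframe that is parallel along the Euclidean rays from $w$. Its connection form $A$ vanishes on these rays, so

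$$A=H_w(dA)=H_wF\to0\quad\text{in }L^{q_2}.$$

Since $|\alpha|_0\le CJ^{-1}$, the structure equation gives $d\alpha=-A\wedge\alpha\to0$ in $L^{q_3}$. The Poincaré lemma with a second well-chosen center $w'$ gives a map $u:D\to\mathbb R^n$ with

$$\alpha-du=H_{w'}(d\alpha)\to0\quad\text{in }L^{q_3}.$$

Put $f=|A|_g+|\alpha-du|_g$. One more use of Hölder's inequality gives $\int_Uf\,d\mathrm{vol}=\int_DfJ^{-1}dz\to0$.

*An isometric embedding.* Let $\gamma\subset U$ be a unit speed minimizing geodesic from $y$ to $z$. Its length is at most $1$. The unit vector $\alpha(\dot\gamma)\in\mathbb R^n$ has derivative bounded by $|A|_g$. Integrating $du(\dot\gamma)$ therefore gives

$$\big||u(y)-u(z)|-d(y,z)\big|\le\int_\gamma f.$$

By (B4), the right side tends to zero in measure on $B(x_i,1/20)^2$. Given finitely many points of the limit ball $B(x,1/20)$, we can thus choose approximating points for which it tends to zero for every pair. Hence every finite subset of $B(x,1/20)$ embeds isometrically in $\mathbb R^n$. By a diagonal argument, so does the whole ball.

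Minimizing geodesics map to straight segments, so the image of $B(x,1/40)$ is convex. Its Lebesgue density at the image of $x$ is $\Theta(x)>1/2$. That point is therefore an interior point. ∎

Thus, for $q>1$, the singular set of a null limit is the closed set $\{\Theta\le1-\delta_0\}$, and its complement is a flat manifold.

## 4. Null limits are finite quotients

In this section $q>1$, so $n\ge3$.

**Lemma 6.** *Let $(X,x_0)$ be a blow-up limit. Suppose $S=S(X)$ is closed, $\mathcal H^{n-2}(S)=0$, and $R=X\setminus S$ is locally isometric to $\mathbb R^n$. Then $X\cong\mathbb R^n/\Gamma$ with $\Gamma\subset O(n)$ and $|\Gamma|\le\omega_n/v$.*

*Proof.* For each $k$, cover $S\cap\bar B(x_0,k)$ by finitely many balls $B(z_j,r_j)$ centered on $S$, with $\sum r_j^{n-2}\le2^{-k}$. Let $U_k$ be their union, and put

$$W_k=\sum_jr_j^{-2}\big(3r_j-d(z_j,\cdot)\big)_+,\qquad G_k=W_k+|\nabla W_k|.$$

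Then $\int_RG_k\le C2^{-k}$. On any compact subset of $R$, $W_k$ vanishes for large $k$. A curve that starts where $W_k=0$ and along which $\int W_k<1$ cannot enter $U_k$.

*Step 1: the length metric of $R$ is $d$.* Fix small balls about two points of $R$. Define $W_k$ on the approximating manifolds by the same formula. For large $k$, (B4) gives minimizing geodesics between the approximating balls along which $\int W_k<1$. A limit of these is a minimizing geodesic in $\bar B(x_0,k)\setminus U_k\subset R$. Shrinking the two balls proves the claim.

*Step 2: an exponential map extends to $\mathbb R^n$.* For $x\in R$, let $\Omega_x\subset T_xR$ be the open star-shaped domain of $\exp_x$ in $R$. Since $R$ is flat, $\exp_x$ is a local isometry. Write $B_L$ for the ball of radius $L$ in $T_xR$. The geodesic flow preserves Liouville measure, so

$$\int_R\int_{\Omega_x\cap B_L}\sum_kG_k(\exp_x\xi)\,d\xi\,dx\le\omega_nL^n\sum_k\int_RG_k<\infty.$$

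Fix $x$ for which the inner integral is finite for every $L$, and write $\Omega=\Omega_x\subset\mathbb R^n$. Define

$$\chi_k(\xi)=\Big(1-|\xi|\int_0^1W_k(\exp_xt\xi)\,dt\Big)_+\quad(\xi\in\Omega),$$

and put $\chi_k=0$ outside $\Omega$.

Fix $L$ and let $k$ be large. If $\xi\in B_L$ and $\chi_k(\xi)>0$, the corresponding geodesic stays in the compact subset $\bar B(x_0,k)\setminus U_k$ of $R$. Limits of such $\xi$ lie in $\Omega$, so $\chi_k$ is locally Lipschitz on $B_L$. Also $W_k=0$ on a fixed ball $B(x,\rho)$, so $\chi_k=1$ on $B_\rho$ and only $t\ge\rho/L$ contributes to the integral. Therefore

$$\int_{B_L}|\nabla\chi_k|\le C(L,\rho)\int_{\Omega\cap B_L}G_k\circ\exp_x\to0.$$

By the Poincaré inequality, $\chi_k\to1$ in $W^{1,1}(B_L)$. By Fubini's theorem, a subsequence converges uniformly to $1$ on almost every chord in a given direction. Such a chord lies in $\Omega$.

Call an open set *full* if, in each direction, it contains almost every line. We have shown that $\Omega$ is full. A full set is dense, and any two of its points are joined within it by an almost straight path. In particular, it meets each ball in a connected set. It follows that $\exp_x$ is 1-Lipschitz, and extends to a 1-Lipschitz map $\pi:\mathbb R^n\to X$.

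*Step 3: $\pi$ is a quotient map.* A small ball $B$ about a point of $\pi^{-1}(R)$ maps into a Euclidean ball in $R$. On the connected dense set $B\cap\Omega$, the map $\pi$ is a single rigid motion. So $\pi$ is a local isometry on all of $\pi^{-1}(R)$.

Let $\Gamma$ be the group of rigid motions $\gamma$ with $\pi\circ\gamma=\pi$. It acts freely on $\pi^{-1}(R)$. If $\pi(\xi)=\pi(\xi')\in R$, there is a rigid motion $\gamma$ with $\gamma\xi=\xi'$ and $\pi\circ\gamma=\pi$ near $\xi$. Both sides are local isometries on the full set $\Omega\cap\gamma^{-1}\Omega$, so they agree everywhere. Thus the fibers over $R$ are $\Gamma$-orbits.

Paths of finite length in $R$ lift through $\pi$, because $\mathbb R^n$ is complete and $\pi$ is continuous. By Step 1, the image of $\pi$ contains $R$, and

$$d(\pi\xi,\pi\xi')=\inf_{\gamma\in\Gamma}|\xi-\gamma\xi'|\qquad\text{on }\pi^{-1}(R).\tag{6}$$

If $\Gamma$ has $N$ distinct elements, each point of $R\cap B(x,L)$ has at least $N$ preimages in $B_{L+C}$, with $C$ independent of $L$. So $NvL^n\le\omega_n(L+C)^n$ for all $L$, and $|\Gamma|\le\omega_n/v$. A finite group of rigid motions fixes a point, so we may take $\Gamma\subset O(n)$. By density and completeness, (6) gives $X\cong\mathbb R^n/\Gamma$. ∎

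### Proof of Theorem 2

Put $m=\lfloor n-2q\rfloor$, and consider two classes of pointed spaces.

- $\mathcal O$ consists of the quotients $\mathbb R^n/\Gamma$, with any base point, such that $\Gamma\subset O(n)$, $|\Gamma|\le\omega_n/v$, and the singular set has dimension at most $m$.
- $\mathcal C$ consists of the blow-up limits that split off $\mathbb R^{m+1}$ and have $\Theta\le1-\delta_0$ at the base point.

The classes are disjoint, since the singular set of a space in $\mathcal C$ contains a copy of $\mathbb R^{m+1}$.

Both classes are closed. For $\mathcal C$ this follows from (B1). For $\mathcal O$, there are finitely many groups $\Gamma$ up to conjugacy. For fixed $\Gamma$, moving the base point replaces $\Gamma$, along a subsequence, by the subgroup of elements that displace the base points a bounded distance.

Hence $\mathcal C$ has an open neighborhood $\mathcal U$ in the pointed Gromov–Hausdorff topology whose closure misses $\mathcal O$. Call a pair $(x,r)$ in a manifold $M$ *bad* if $M_{x,r}\in\mathcal U$.

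**Claim.** *Suppose $(M_i)_{x_i,r_i}$ converges to a null limit $X\notin\mathcal O$, with $r_i\to0$ and $E(x_i,r_i)\to0$. Then along a subsequence there are bad pairs $(y_i,tr_i)$ with*

$$t\le\tfrac12,\qquad d(x_i,y_i)=O(r_i),\qquad E(y_i,tr_i)\le E(x_i,r_i).$$

We must have $\dim_{\mathcal H}S(X)>n-2q$. Otherwise $\mathcal H^{n-2}(S(X))=0$, because $q>1$, and Proposition 5 and Lemma 6 would give $X\in\mathcal O$. Fix $s$ with $n-2q<s<\dim_{\mathcal H}S(X)$.

Rescale to $r_i=1$ and write

$$e^{-d(x_i,\cdot)}|\mathrm{Rm}|^q\,d\mathrm{vol}=E(x_i,1)\,\mu_i,$$

where $\mu_i$ has mass at most $1$. Along a subsequence, $\mu_i$ converges vaguely to a finite measure $\mu$ on $X$. By Vitali's lemma, $\sup_{t>0}t^{-s}\mu(B(y,t))<\infty$ for $\mathcal H^s$-almost every $y$. By (B2), we can choose such a point $y$ in $S(X)\setminus S^m$. Some tangent cone at $y$ then belongs to $\mathcal C$.

Let $y_i\to y$. For $t\le1/2$, the triangle inequality gives

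$$E(y_i,t)\le E(x_i,1)\cdot e^{d(x_i,y_i)}\,t^{2q-n}\int e^{-d(y_i,\cdot)/2t}\,d\mu_i.$$

The integrand vanishes at infinity, so the integral converges to $\int e^{-d(y,\cdot)/2t}d\mu=O(t^s)$. The factor multiplying $E(x_i,1)$ thus has a limit of size $O(t^{s+2q-n})$. Choose a small $t$ such that this limit is less than $1$ and $(X,t^{-1}d,y)\in\mathcal U$. This proves the claim.

It follows that there is $\delta>0$ such that every bad pair $(x,r)$ with $r\le\delta$ and $E(x,r)\le\delta$ has a *successor*: a bad pair $(x',r')$ in the same manifold with

$$r'\le r/2,\qquad d(x,x')\le r/\delta,\qquad E(x',r')\le E(x,r).$$

Indeed, counterexamples with $\delta\to0$ would subconverge to a null limit in $\overline{\mathcal U}$. That limit is not in $\mathcal O$, so the claim would provide successors.

Now suppose such a bad pair existed. Taking successors repeatedly gives bad pairs $(x_k,r_k)$ in one smooth manifold $M$, with $x_k$ convergent and $r_k\to0$. Then $M_{x_k,r_k}\to\mathbb R^n\in\mathcal O$, contradicting the choice of $\mathcal U$.

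So there is no bad pair with $r\le\delta$ and $E(x,r)\le\delta$. By the claim, every null limit lies in $\mathcal O$. ∎

## 5. Counting balls

We return to $1\le q\le n/2$. Every null limit $Y$ satisfies

$$\dim_{\mathcal H}S(Y)\le n-2q.\tag{7}$$

For $q>1$ this is Theorem 2, and for $q=1$ it is (B2).

**Proposition 7.** *Given $\kappa>0$ and $s>n-2q$, there is $C$ with the following property. Let $M$ satisfy (1) and (2), let $x\in M$ and $0<\rho\le1$, and put*

$$\Sigma_\rho=\{y:V(y,\rho)\le1-\kappa\}.$$

*Then $\Sigma_\rho\cap B(x,1)$ is covered by at most $C\rho^{-s}$ balls of radius $\rho$.*

*Proof.* Call a number *dyadic* if it is a power of $2$.

*Subdividing a ball of small energy.* We claim there is a dyadic $\delta\le1/2$ such that, if $r\le\delta$, $E(y,r)\le\delta$ and $\rho\le\delta r$, then $\Sigma_\rho\cap B(y,r)$ is covered by balls of radii $t_jr$ with

$$t_j\in[\delta,\tfrac12]\ \text{ dyadic},\qquad\sum_jt_j^s\le1.$$

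Otherwise, rescaled counterexamples with $\delta\to0$ subconverge to a null limit $(Y,y)$. By (B1), the sets to be covered accumulate only on the compact set $\bar B(y,1)\cap\{\Theta\le1-\kappa\}$. By (7), this set has a finite cover by open balls with dyadic radii $t_j\le1/2$ and $\sum t_j^s\le1$. The approximating balls give the required cover far out in the sequence, a contradiction.

*Balls of large energy.* Call $B(y,r)$, $r\le\delta$, *heavy* if $E(y,r)>\delta$. By (1) and (B1), an $r$-separated set $\{y_j\}$ has at most $Ct^{2p}$ points in any ball of radius $tr$, $t\ge1$. So $\sum_je^{-d(y_j,\cdot)/r}\le C$, and (2) gives

$$\sum_jE(y_j,r)\le Cr^{2q-n}.$$

Taking a maximal $r$-separated set of heavy centers, we see that all heavy balls of radius $r$ together are covered by at most $Cr^{2q-n}$ balls of radius $r/2$.

*The count.* Put $\bar\rho=\rho/\delta$. We may assume $\bar\rho\le\delta$, since otherwise the volume bounds suffice. Take the covering balls just constructed, for every dyadic $r\in(\bar\rho,\delta]$. Add a bounded number of balls of radius $\delta$ covering $B(x,1)$. Call all these balls *roots*. Since $s>n-2q$,

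$$\sum_{\text{roots}}(\text{radius})^s\le C+C\sum_{r\le\delta\text{ dyadic}}r^{s+2q-n}\le C.$$

Starting from each root, subdivide repeatedly. Stop at a ball if it is heavy or has radius at most $\bar\rho$. In the latter case call it a *leaf*. Every leaf has radius at least $\rho$, and subdivision never increases the sum of the $s$-th powers of the radii. So there are at most $C\rho^{-s}$ leaves.

The leaves cover $\Sigma_\rho\cap B(x,1)$. Indeed, follow a point of this set through the subdivisions, starting from a smallest root containing it. If the process stopped at a heavy ball of radius $r>\bar\rho$, the point would lie in a root of radius $r/2$, which is smaller still.

Finally, each leaf is covered by a bounded number of balls of radius $\rho$. ∎

### Proof of Theorem 1

Let $M_i\to X$, and fix $\kappa>0$ and $s>n-2q$. By (B1), for all sufficiently small $\rho$, every $y\in X$ with $\Theta(y)\le1-2\kappa$ satisfies $V(y,\rho)<1-\kappa$. Such a point is a limit of points of $\Sigma_\rho\subset M_i$.

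Passing the covers of Proposition 7 to the limit, we cover the part of $\{\Theta\le1-2\kappa\}$ in any unit ball by $C\rho^{-s}$ closed balls of radius $\rho$. Hence, under (1) and (2) alone, bounded subsets of $\{\Theta\le1-2\kappa\}$ have upper Minkowski dimension at most $n-2q$.

The set $S(X)=\{\Theta<1\}$ is a countable union of such sets, so $\dim_{\mathcal H}S(X)\le n-2q$. If also $\int|\mathrm{Ric}|^p\le\lambda$, then $S(X)=\{\Theta\le1-\kappa_0\}$ by (B5), which gives the Minkowski bound. ∎

## References

[An] M. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990), 429–445.

[C] L. Chen, *Segment inequality and almost rigidity structures for integral Ricci curvature*, arXiv:2010.01269.

[CC1] J. Cheeger and T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996), 189–237.

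[CC2] J. Cheeger and T. Colding, *On the structure of spaces with Ricci curvature bounded below. I*, J. Differential Geom. 46 (1997), 406–480.

[CCT] J. Cheeger, T. Colding and G. Tian, *On the singularities of spaces with bounded Ricci curvature*, Geom. Funct. Anal. 12 (2002), 873–914.

[CD] X. Chen and S. Donaldson, *Integral bounds on curvature and Gromov–Hausdorff limits*, arXiv:1112.1594.

[Ch] J. Cheeger, *Integral bounds on curvature, elliptic estimates and rectifiability of singular sets*, Geom. Funct. Anal. 13 (2003), 20–72.

[CJN] J. Cheeger, W. Jiang and A. Naber, *Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below*, Ann. of Math. 193 (2021), 407–538.

[CMT] G. Carron, I. Mondello and D. Tewodrose, *Limits of manifolds with a Kato bound on the Ricci curvature*, I and II, arXiv:2102.05940 and arXiv:2205.01956.

[CN1] J. Cheeger and A. Naber, *Lower bounds on Ricci curvature and quantitative behavior of singular sets*, Invent. Math. 191 (2013), 321–339.

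[CN2] J. Cheeger and A. Naber, *Regularity of Einstein manifolds and the codimension 4 conjecture*, Ann. of Math. 182 (2015), 1093–1165.

[IL] T. Iwaniec and A. Lutoborski, *Integral estimates for null Lagrangians*, Arch. Rational Mech. Anal. 125 (1993), 25–79.

[Pe] P. Petersen, *Convergence theorems in Riemannian geometry*, in Comparison Geometry, MSRI Publ. 30 (1997), 167–202.

[PW1] P. Petersen and G. Wei, *Relative volume comparison with integral curvature bounds*, Geom. Funct. Anal. 7 (1997), 1031–1045.

[PW2] P. Petersen and G. Wei, *Analysis and geometry on manifolds with integral Ricci curvature bounds. II*, Trans. Amer. Math. Soc. 353 (2001), 457–478.

[Q] X. Qian, *Singular sets on spaces with integral curvature bounds and diffeomorphism finiteness for manifolds*, arXiv:2310.08647.

[TZ] G. Tian and Z. Zhang, *Regularity of Kähler–Ricci flows on Fano manifolds*, Acta Math. 216 (2016), 127–176.
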